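\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{nosep,label=\textnormal{(\arabic*)}}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\low}{\pi_{<0}}
\newcommand{\high}{\pi_{\geqslant 0}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\res}{res}

\title[Truncation and Novikov cohomology]{Truncation, Novikov cohomology, and cohomological dimension}
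\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Fisher says that a projective chain complex over a group ring, finitely generated in its top degree, can be shortened over the kernel of an integral character $\chi$ exactly when its top-dimensional Novikov cohomology vanishes for both $\chi$ and $-\chi$. We give an elementary proof in which each implication is an explicit formula obtained by truncating Laurent series. The proof uses neither long exact sequences nor cardinality arguments, and it treats all groups and all coefficient rings at once.
\end{abstract}

\maketitle

\section{Introduction}

The invariant of Bieri, Neumann, and Strebel \cite{BNS87} determines which homomorphisms from a finitely generated group to $\Z$ have finitely generated kernel. Sikorav \cite{Sik87} expressed this invariant in terms of Novikov rings. For a ring $k$ and a character $\chi \colon G \to \R$, the \emph{Novikov ring} $\widehat{k[G]}^{\chi}$ consists of the formal sums $\sum r_g g$ which, for each $c \in \R$, have only finitely many non-zero terms with $\chi(g) \leqslant c$. Sikorav's Theorem implies that if $G$ is finitely generated and $\chi \colon G \to \Z$ is non-zero, then $\ker\chi$ is finitely generated precisely when $\HH_1(G;\widehat{\Z[G]}^{\pm\chi}) = 0$. Ranicki \cite{Ran95} gave a similar criterion for the finite domination of infinite cyclic covers.

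Fisher found a counterpart to these results in the top dimension. In \cite[Theorem D]{Fis24}, he showed that if $G$ is of type $\mathrm{FP}$ and $\HH^{\cd(G)}(G;\widehat{\Z[G]}^{\pm\chi}) = 0$, then $\cd(\ker\chi) < \cd(G)$. He later established the converse for integral characters, in the following form.

\begin{thmx}[Fisher, {\cite[Theorem A]{Fis25}}]\label{thm:A}
Let $\chi \colon G \to \Z$ be a non-zero homomorphism and let $k$ be a ring. Suppose that $C_\bullet$ is a chain complex of projective $k[G]$-modules which is zero above degree $n$ and finitely generated in degree $n$. The following are equivalent:
\begin{enumerate}
    \item $\HH^n(C_\bullet;\widehat{k[G]}^{\chi}) = \HH^n(C_\bullet;\widehat{k[G]}^{-\chi}) = 0$;
    \item over $k[\ker\chi]$, the complex $C_\bullet$ is chain homotopy equivalent to a complex of projective modules which is zero above degree $n-1$.
\end{enumerate}
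\end{thmx}

The purpose of this article is to give a simpler proof of Theorem~\ref{thm:A}. The proof in \cite{Fis25} starts from a short exact sequence, suggested by Jaikin-Zapirain, which presents bi-infinite series as differences of Novikov series (see also \cite{FIK25}). It then studies the associated long exact sequence by means of Shapiro's Lemma. For (1) $\Rightarrow$ (2), vanishing is first extended from the Novikov rings to all of their modules. For (2) $\Rightarrow$ (1), the Novikov cohomology is shown to be countable, whereas non-zero modules over a Novikov ring are shown to be uncountable. When $k[G]$ is uncountable, a further argument is needed to descend to a countable subring.

We work directly with the top boundary map $\partial \colon C_n \to C_{n-1}$. Condition (1) says that $\partial$ has left inverses $\beta^+$ and $\beta^-$ over the two Novikov rings, and condition (2) says that it has a left inverse $\rho$ over $k[\ker\chi]$. Let $\low$ and $\high$ retain the terms of negative and of non-negative $\chi$-height, respectively. Given $\beta^{\pm}$, we take
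\[
    \rho \ = \ \low\,\beta^+ + \high\,\beta^-.
\]
Given $\rho$ and a cocycle $z \colon C_n \to \widehat{k[G]}^{\chi}$, we find that $z$ is the coboundary of
\[
    w \ = \ \sum_{i\in\Z} t^i\,(\pi_d\, z\, \rho\, \low)\,t^{-i}.
\]
Here $t \in G$ maps to the positive generator of $\chi(G)$, and $\pi_d$ extracts the term in $t^d$ for a sufficiently negative $d$. Checking these two formulas is the whole proof.

The first formula is a chain-level version of the idea behind Jaikin-Zapirain's exact sequence, and the summation over translates in the second is the familiar one from the proof of Shapiro's Lemma. Cutting a cyclic cover into two halves is also a classical device, used for instance in \cite{Ran95}. What we add is the observation that truncating the non-equivariant primitive $z\rho$ of $z$ creates an error which is \emph{bounded below in height}. At any height below the bound there is no error, and an equivariant map is determined by what it does at a single height. This replaces both the cardinality argument and the descent to countable rings.

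If $\cd_k(G) = n < \infty$, then Fisher's invariant $\Sigma^*(G;k)$ is the set of non-zero characters $\chi$ with $\HH^n(G;\widehat{k[G]}^{\chi}) = 0$. We recover his analogue of Sikorav's Theorem.

\begin{corx}[Fisher, {\cite[Corollary B and Theorem 4.7]{Fis25}}]\label{cor:B}
Suppose that $\cd_k(G) = n$ and that the trivial $k[G]$-module $k$ has a projective resolution which is finitely generated in degree $n$. A non-zero homomorphism $\chi \colon G \to \Z$ satisfies $\cd_k(\ker\chi) = n-1$ if and only if $\pm\chi \in \Sigma^*(G;k)$.
\end{corx}

In related work, Fisher and Klinge \cite{FK24} extend the criterion of \cite{Fis24} to nilpotent quotients, again by way of a long exact sequence. More recently, Fisher and Linton \cite{FL26} have studied $\Sigma^*$ one sign at a time. They relate it to the cohomological dimension of certain subgroups of HNN extensions, and they show that vanishing for a single sign lowers the homological dimension of the kernel. We have seen only excerpts of \cite{FL26}, so our comparison of proofs is with \cite{Fis25}, and we claim no priority for the one-sided statement in Remark~\ref{rem:one_sided}. No result from any of these papers is used below.

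\subsection{Structure of the paper}

Section~\ref{sec:prelims} recalls two standard facts about chain complexes. In Section~\ref{sec:main} we prove Theorem~\ref{thm:A} for an arbitrary twisted Laurent polynomial ring. In Section~\ref{sec:sigma}, which is not needed for Theorem~\ref{thm:A}, we restate the result in terms of cohomological dimension, as in \cite[Corollary 3.11]{Fis25}, and deduce Corollary~\ref{cor:B}.

\section{Preliminaries on chain complexes}\label{sec:prelims}

\begin{conv}
Rings are associative and have a unit. Modules are left modules; the statements for right modules follow by passing to opposite rings. For a chain complex $C_\bullet$ and a module $M$ over a ring $S$, we write $\HH^i(C_\bullet;M)$ for the cohomology of $\Hom_S(C_\bullet,M)$.
\end{conv}

Throughout this section, $C_\bullet$ is a chain complex of projective modules which is zero above degree $n$.

\begin{lem}\label{lem:split}
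The complex $C_\bullet$ is chain homotopy equivalent to a complex $D_\bullet$ of projective modules which is zero above degree $n-1$ if and only if $\partial \colon C_n \to C_{n-1}$ has a left inverse.
\end{lem}

\begin{proof}
If $D_\bullet$ exists, then there is a chain homotopy $h$ between the identity of $C_\bullet$ and a chain map factoring through $D_\bullet$. Since $D_n = 0$ and $C_{n+1} = 0$, the homotopy relation in degree $n$ reads $\id = h_{n-1}\partial$.

Conversely, if $\rho\partial = \id$, then $C_{n-1} = \partial C_n \oplus \ker\rho$. So $C_\bullet$ is the direct sum of the contractible complex $\{C_n \xrightarrow{\cong} \partial C_n\}$ and the complex of projectives $D_\bullet = \{\ker\rho \to C_{n-2} \to \cdots\}$.
\end{proof}

\begin{obs}\label{obs:free}
If $C_n$ is finitely generated, then up to chain homotopy equivalence we may assume that $C_n$ is free of finite rank and that $C_{n-1}$ is free. Indeed, choose projectives $A$ and $B$ such that $C_n \oplus A$ is free of finite rank and $C_{n-1} \oplus A \oplus B$ is free. Then add to $C_\bullet$ the contractible complexes $\id \colon A \to A$, in degrees $n$ and $n-1$, and $\id \colon B \to B$, in degrees $n-1$ and $n-2$.
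\end{obs}

\section{Twisted Laurent series and truncation}\label{sec:main}

Fix a ring $R$ and an automorphism $\alpha$ of $R$. Let $\Lambda = \bigoplus_{i\in\Z} Rt^i$ be the twisted Laurent polynomial ring, in which $t^{-1}rt = \alpha(r)$ for $r \in R$. It lies in the two rings of Laurent series
\[
    \Lambda^+ = \Bigl\{ \sum_i r_it^i \ : \ r_i = 0 \text{ for } i \ll 0 \Bigr\},
    \qquad
    \Lambda^- = \Bigl\{ \sum_i r_it^i \ : \ r_i = 0 \text{ for } i \gg 0 \Bigr\}.
\]
Since $\Lambda$ is free over $R$, projective $\Lambda$-modules are projective over $R$.

\begin{ex}[Group rings]\label{ex:groups}
Let $\chi \colon G \to \Z$ be non-zero and let $t \in G$ map to the positive generator of $\chi(G)$. Take $R = k[\ker\chi]$ and let $\alpha$ be conjugation by $t$. Then $\Lambda = k[G]$ and $\Lambda^{\pm} = \widehat{k[G]}^{\pm\chi}$.
\end{ex}

\begin{defn}[Heights and truncations]
The term $r_it^i$ of a series has \emph{height} $i$. Likewise, a free $\Lambda$-module with basis $\{e_j\}$ is a free $R$-module with basis $\{t^ie_j\}$, and the term $rt^ie_j$ has height $i$. We denote by $\low$, $\high$, and $\pi_d$ the maps which retain only the terms of height $<0$, of height $\geqslant 0$, and of height $d$, respectively. They act on based free modules, on series, and coordinatewise on tuples of series. They are $R$-linear, and they satisfy
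\[
    \low + \high = \id \qquad\text{and}\qquad t^i\pi_d\,t^{-i} = \pi_{d+i}.
\]
\end{defn}

By Example~\ref{ex:groups}, the following result contains Theorem~\ref{thm:A}.

\begin{thm}\label{thm:main}
Let $C_\bullet$ be a chain complex of projective $\Lambda$-modules which is zero above degree $n$ and finitely generated in degree $n$. The following are equivalent:
\begin{enumerate}
    \item\label{item:vanish} $\HH^n(C_\bullet;\Lambda^+) = \HH^n(C_\bullet;\Lambda^-) = 0$;
    \item\label{item:short} over $R$, the complex $C_\bullet$ is chain homotopy equivalent to a complex of projective modules which is zero above degree $n-1$.
\end{enumerate}
\end{thm}

\begin{proof}
By Observation~\ref{obs:free}, we may assume that $C_n = \Lambda^m$, with basis $e_1,\dots,e_m$, and that $C_{n-1}$ is free with a fixed, possibly infinite, basis. As $C_{n+1} = 0$, condition \ref{item:vanish} says that every $\Lambda$-linear map $C_n \to \Lambda^\pm$ factors $\Lambda$-linearly through $\partial \colon C_n \to C_{n-1}$. By Lemma~\ref{lem:split}, condition \ref{item:short} says that $\partial$ has an $R$-linear left inverse.

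\smallskip

Assume \ref{item:vanish}. Factoring each of the $m$ coordinate maps $C_n \to \Lambda \subseteq \Lambda^\pm$ through $\partial$ gives maps $\beta^\pm \colon C_{n-1} \to (\Lambda^\pm)^m$ with $\beta^\pm(\partial x) = x$ for all $x \in C_n$. Set
\[
    \rho \ = \ \low\,\beta^+ + \high\,\beta^-.
\]
Both truncations leave only finitely many terms, so $\rho$ is an $R$-linear map from $C_{n-1}$ to $\Lambda^m = C_n$. It satisfies $\rho\partial = \low + \high = \id$, which proves \ref{item:short}.

\smallskip

Assume \ref{item:short}, and let $\rho$ be an $R$-linear left inverse of $\partial$. Given a $\Lambda$-linear map $z \colon C_n \to \Lambda^+$, consider the $R$-linear map
\[
    u \ = \ z - z\rho\,\low\,\partial \ \colon \ C_n \longrightarrow \Lambda^+.
\]
Each $\partial e_j$ has finitely many terms, so $\low$ fixes $\partial(t^ie_j) = t^i\partial e_j$ for $i \ll 0$ and kills it for $i \gg 0$. Hence there is $c \geqslant 0$ such that, for $j = 1,\dots,m$,
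\[
    u(t^ie_j) \ = \
    \begin{cases}
        0 & \text{if } i < -c, \\
        t^iz(e_j) & \text{if } i > c.
    \end{cases}
\]
Choose an integer $d$ smaller than every height occurring in the finitely many series $z(e_j)$ and $u(t^ie_j)$ with $|i| \leqslant c$. This is possible because they all lie in $\Lambda^+$. Then $\pi_d u$ vanishes on the whole $R$-basis $\{t^ie_j\}$ of $C_n$, so $\pi_d u = 0$. In other words, the $R$-linear map $\psi = \pi_d\,z\rho\,\low \colon C_{n-1} \to Rt^d$ satisfies $\psi\partial = \pi_d z$.

For $y \in C_{n-1}$, define
\[
    w(y) \ = \ \sum_{i\in\Z} t^i\,\psi(t^{-i}y).
\]
The $i$th summand lies in $Rt^{d+i}$. It is zero for $i \ll 0$, since then $\low(t^{-i}y) = 0$. Thus $w(y) \in \Lambda^+$. Each map $t^i\psi t^{-i}$ is $R$-linear because $t$ normalises $R$, and reindexing the sum gives $w(ty) = tw(y)$. So $w$ is $\Lambda$-linear. Finally, for $x \in C_n$,
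\[
    w(\partial x) \ = \ \sum_{i\in\Z} t^i\pi_d\bigl(t^{-i}z(x)\bigr) \ = \ \sum_{i\in\Z} \pi_{d+i}\,z(x) \ = \ z(x).
\]
Therefore $\HH^n(C_\bullet;\Lambda^+) = 0$. Replacing $(t,\alpha)$ by $(t^{-1},\alpha^{-1})$ exchanges $\Lambda^+$ and $\Lambda^-$ and does not affect \ref{item:short}, so $\HH^n(C_\bullet;\Lambda^-) = 0$ as well.
\end{proof}

\begin{ex}
Let $\Lambda = \Z[t^{\pm1}]$, let $\partial \colon \Lambda \to \Lambda$ be multiplication by $1-t$, and let $\rho(f) = (f - f(1))/(1-t)$. If $z \colon \Lambda \to \Lambda^+$ is the inclusion, then $u = \high$ and we can take $d = -1$. We find that $\psi(t^{-i})$ equals $t^{-1}$ for $i \geqslant 1$ and is zero otherwise. The proof therefore returns the geometric series $w(1) = 1 + t + t^2 + \cdots$.
\end{ex}

\begin{rem}\label{rem:one_sided}
The proof also separates the two signs. With bases as above, $\HH^n(C_\bullet;\Lambda^+) = 0$ if and only if there is an $R$-linear map $\sigma \colon C_{n-1} \to C_n$ with $\sigma\partial = \low$. In one direction, take $\sigma = \low\beta^+$. In the other, use $\sigma$ in place of $\rho$, noting that the identity $\rho\partial(t^ie_j) = t^ie_j$ was only needed for $i \ll 0$.
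\end{rem}

\section{Cohomological dimension and the \texorpdfstring{$\Sigma^*$}{Sigma*}-invariant}\label{sec:sigma}

For a chain complex $C_\bullet$, let $\cd(C_\bullet)$ be the supremum of the integers $i$ for which the functor $\HH^i(C_\bullet;-)$ is non-zero. If $C_\bullet$ is a complex of $\Lambda$-modules, then $\res C_\bullet$ denotes the underlying complex of $R$-modules. To rephrase Theorem~\ref{thm:main} in these terms we only need standard arguments, which we include for completeness.

\begin{cor}\label{cor:cd}
Let $C_\bullet$ be a chain complex of projective $\Lambda$-modules with $\cd(C_\bullet) = n$ and with $C_n$ finitely generated. Then $\cd(\res C_\bullet) = n-1$ if and only if $\HH^n(C_\bullet;\Lambda^+) = \HH^n(C_\bullet;\Lambda^-) = 0$.
\end{cor}

\begin{proof}
We first remove the modules above degree $n$. For $i > n$, the cocycle $C_i \to C_i/\partial C_{i+1}$ is a coboundary, so it kills $\ker\partial$ and $C_\bullet$ is exact in degree $i$. The cocycle $\partial \colon C_{n+1} \to \partial C_{n+1}$ is also a coboundary, which gives a retraction of $C_n$ onto $\partial C_{n+1}$, say with kernel $P$. Thus
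\[
    C_\bullet \ = \ \{\cdots \to C_{n+1} \to \partial C_{n+1} \to 0\} \ \oplus \ \{0 \to P \to C_{n-1} \to \cdots\}.
\]
The first summand is an exact complex of projectives which is bounded below, so it is contractible. Since $P$ is finitely generated and projective, we may assume that $C_\bullet$ is zero above degree $n$.

Now $\cd(\res C_\bullet) \leqslant n-1$ if and only if every $R$-linear map with domain $C_n$ factors through $\partial$, that is, if and only if $\partial$ has an $R$-linear left inverse. By Lemma~\ref{lem:split} and Theorem~\ref{thm:main}, this is equivalent to the vanishing of both groups $\HH^n(C_\bullet;\Lambda^\pm)$.

It remains to see that $\cd(\res C_\bullet) \geqslant n-1$ in any case. Choose a $\Lambda$-module $M$ with $\HH^n(C_\bullet;M) \neq 0$, and let $T$ be the automorphism $f \mapsto tft^{-1}$ of $\Hom_R(C_\bullet,M)$. The kernel of $\id - T$ is $\Hom_\Lambda(C_\bullet,M)$. Moreover, $\id - T$ is onto. As each $C_i$ is projective, it suffices to check this on $\Hom_R(\Lambda,M)$. The map $f \mapsto (t^{-i}f(t^i))_i$ identifies this group with $\prod_\Z M$ and $T$ with the shift, and the equations $x_i - x_{i-1} = y_i$ can be solved recursively in both directions from $x_0 = 0$. We obtain the Wang exact sequence
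\[
    \HH^{n-1}(\res C_\bullet;M) \longrightarrow \HH^n(C_\bullet;M) \longrightarrow \HH^n(\res C_\bullet;M).
\]
Its middle term is non-zero, and hence so is one of the outer terms.
\end{proof}

\begin{proof}[Proof (of Corollary~\ref{cor:B})]
The given resolution has cohomological dimension $n$, and it restricts to a projective resolution of $k$ over $k[\ker\chi]$. Apply Corollary~\ref{cor:cd} to it, with $R$ and $\Lambda$ as in Example~\ref{ex:groups}.
\end{proof}

\end{document}
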